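\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks

\title{The optimal number of hyperplanes in a uniform tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the least number of hyperplanes, with freely chosen directions, that give a $\delta$-uniform tessellation of a given subset $S$ of the sphere. Up to logarithmic factors in $1/\delta$, we prove that every $S$ requires $\delta^{-2}w^2$ hyperplanes, where $w$ is the Gaussian width of $S$ at resolution $\delta$, provided that $w^2\gtrsim\log(1/\delta)$. This is the necessity half of a conjecture of Plan and Vershynin. For convex $S$ we find the optimal number: under a similar proviso, and if $S$ contains a cap of radius of order $\delta$, it is $\delta^{-2}\sup_{\eps>0}\eps\log N(S;\eps)$ up to logarithmic factors, and Gaussian hyperplanes attain it. The lower bounds hold for arbitrary maps into the Hamming cube. The method also determines, set by set, the least dimension of an embedding into $\ell_1^m$. It rests on an extension of Alon's rank bound for perturbed identity matrices to the number of positive eigenvalues.
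\end{abstract}

\section{Introduction}

The hyperplanes orthogonal to the rows of a matrix $A\in\R^{m\times n}$ cut the sphere $\Sp$ into cells, which are labelled by the vectors $\sign(Ax)\in\{-1,1\}^m$ (we set $\sign(0)=1$). This paper asks how many hyperplanes it takes before distances can be read off from these labels. We write $d(x,y)=\frac1\pi\arccos\langle x,y\rangle$ for the normalized geodesic distance, and $d_H(a,b)$ for the fraction of coordinates in which $a,b\in\{-1,1\}^m$ differ.

\begin{definition}
A map $f:S\to\{-1,1\}^m$ is a \emph{$\delta$-binary embedding} of $S\subset\Sp$ if
$$|d_H(f(x),f(y))-d(x,y)|\leq\delta\qquad\text{for all }x,y\in S.$$
A matrix $A$ induces a \emph{$\delta$-uniform tessellation} of $S$ if $x\mapsto\sign(Ax)$ is such a map. We let $b(S,\delta)$ be the least $m\geq1$ for which a $\delta$-binary embedding exists, and $m(S,\delta)$ the least $m\geq1$ for which a $\delta$-uniform tessellation exists. Thus $b(S,\delta)\leq m(S,\delta)$.
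\end{definition}

A set is \emph{$\eps$-separated} if its distinct points are at distance at least $\eps$. The largest cardinality of an $\eps$-separated subset of $S$ is denoted by $N(S;\eps)$. Here we use $d$ on the sphere and the Euclidean distance in $\R^n$; note that $2d(x,y)\leq\|x-y\|_2\leq\pi d(x,y)$. For a standard Gaussian vector $g$, let
$$w(T)=\E\sup_{x\in T}\langle g,x\rangle,\qquad w_*(T)=\E\sup_{x\in T}|\langle g,x\rangle|.$$
The quantity $m(S,\delta)$ was introduced by Plan and Vershynin, who proved the following.

\begin{theorem}[{\cite[Section 1.7]{PV}}]\label{thm:PV}
For an absolute constant $C$, every $S\subset\Sp$ and $0<\delta<1$ satisfy
$$\log_2N(S;2\delta)\leq m(S,\delta)\leq C\delta^{-6}w_*(S)^2.$$
\end{theorem}

They conjectured that the right order is $\delta^{-2}w_*(S)^2$. (Their formulation takes a supremum over $\delta$. As in \cite{OR,DS}, we consider each $\delta$ separately.) Oymak and Recht \cite{OR} improved the upper bound to $C\delta^{-4}\log(1/\delta)w_*(S)^2$ and showed that $C\delta^{-2}w_*(S)^2$ Gaussian hyperplanes suffice for subspaces and other structured sets. Dirksen and Strachan \cite{DS} then constructed a set for which the required number of \emph{Gaussian} hyperplanes is of order $\delta^{-3}w_*(S)^2$.

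These results do not say how well one can do by adapting the hyperplanes to $S$. The lower bound in Theorem~\ref{thm:PV} only counts cells. For $S=\Sp$ it is of order $n\log(1/\delta)$, whereas random hyperplanes use $n/\delta^2$. Our first result shows that the conjectured number is necessary for every set, up to logarithmic factors. Since a tessellation need not distinguish points at distance less than $\delta$, the width has to be measured at a finite resolution. We put
$$w_\eps(S)=\sup\{w(X):X\subset S\text{ is $\eps$-separated}\}.$$

\begin{theorem}\label{thm:all}
For suitable absolute constants $C_0,C,c>0$ the following is true. Let $S\subset\Sp$ and $0<\delta<c$, and suppose that $w_{C_0\delta}(S)^2\geq C\log(1/\delta)$. Then
$$m(S,\delta)\geq b(S,\delta)\geq c\,\frac{w_{C_0\delta}(S)^2}{\delta^2\log^4(1/\delta)}.$$
\end{theorem}

Both the truncation of the width and the assumption on it are needed (Remark~\ref{rem:hyp}). For the whole sphere the proof gives
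\begin{equation}\label{eq:sphere}
\frac{cn}{\delta^2\log^2(1/\delta)}\leq m(\Sp,\delta)\leq\frac{Cn}{\delta^2}\qquad\text{if }n\geq C\log(1/\delta),
\end{equation}
where the upper bound is from \cite[Theorem 2.2]{OR}.

Our second result determines the optimal number for convex sets. We call $S\subset\Sp$ \emph{convex} if it contains the shortest arc between any two of its points that are not antipodal. The answer is expressed by
$$H_\eps(S)=\sup_{u\geq\eps}u\log N(S;u),\qquad H(S)=\sup_{u>0}u\log N(S;u).$$

\begin{theorem}\label{thm:convex}
For suitable absolute constants $C_0,C,c>0$ the following is true. Let $S\subset\Sp$ be convex, let $0<\delta<c$, and suppose that $H_{C_0\delta}(S)\geq C\log(1/\delta)$. Then
\begin{equation}\label{eq:convexb}
\frac{c}{\log^5(1/\delta)}\,\frac{H_{C_0\delta}(S)}{\delta^2}\leq b(S,\delta)\leq C\log^2(1/\delta)\,\frac{H_{\delta/3}(S)}{\delta^2}.
\end{equation}
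If in addition $S$ contains a cap of radius $4C_0\delta$, then
\begin{equation}\label{eq:convexm}
\frac{c}{\log^5(1/\delta)}\,\frac{H(S)}{\delta^2}\leq b(S,\delta)\leq m(S,\delta)\leq C\log^2(1/\delta)\,\frac{H(S)}{\delta^2},
\end{equation}
and a standard Gaussian matrix with at least $C\log^2(1/\delta)\delta^{-2}H(S)$ rows induces a $\delta$-uniform tessellation of $S$ with probability at least $0.99$.
\end{theorem}

So on each such set, no arrangement of hyperplanes, and no binary code of any kind, improves on Gaussian hyperplanes by more than a factor $C\log^7(1/\delta)$. The dimension $n$ does not enter this factor. For example, a cap of radius $r\in[4C_0\delta,1/2]$ in high dimension has $H(S)\sim rn$ and $w_*(S)^2\sim r^2n$, so its optimal number exceeds the conjectured one by a factor $1/r$, up to logarithms. Convexity cannot be dropped from Theorem~\ref{thm:convex} (Remark~\ref{rem:simplex}).

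If the Hamming cube is replaced by $\ell_1^m$, then the Gaussian width gives the answer for all sets. For $T\subset\R^n$, let $\ell(T,\delta)$ be the least $m$ for which some map $f:T\to\R^m$, not necessarily linear or continuous, satisfies
\begin{equation}\label{eq:l1def}
\big|\,\|f(x)-f(y)\|_1-\|x-y\|_2\big|\leq\delta\qquad\text{for all }x,y\in T.
\end{equation}

\begin{theorem}\label{thm:l1}
For suitable absolute constants $C_0,C,c>0$ the following is true. Let $T\subset\R^n$ have diameter at most $1$, let $0<\delta<c$, and suppose that $w_{C_0\delta}(T)^2\geq C\log(1/\delta)$. Then
$$c\,\frac{w_{C_0\delta}(T)^2}{\delta^2\log^6(1/\delta)}\leq\ell(T,\delta)\leq C\,\frac{w_{\delta/3}(T)^2}{\delta^2}.$$
\end{theorem}

The lower bound applies in particular to the Euclidean tessellations by affine hyperplanes of \cite{PV,DMS}, with any directions, shifts and scaling factor $\lambda$: take $f(x)=\frac{\lambda}{2m}\sign(Ax+\tau)$.

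In all three theorems the contribution is the lower bound; the upper bounds follow from standard arguments. The lower bounds come from one construction, whose simplest consequence is the following.

\begin{theorem}\label{thm:inertia}
Let $0<\delta\leq1/16$ and $N\geq\delta^{-16}$. A real symmetric $N\times N$ matrix whose diagonal entries are at least $1$, and whose other entries lie in $[-\delta,\delta]$, has at least
$$\frac{\log N}{256\,\delta^2\log(1/\delta)}$$
positive eigenvalues, counted with multiplicity.
\end{theorem}

We have not tried to optimize the powers of the logarithm. Removing them altogether from Theorem~\ref{thm:all}, even for orthonormal sets, would show that the Gilbert--Varshamov bound for $\delta$-balanced codes has the right order, which to our knowledge is open. We also do not determine $m(S,\delta)$ for convex sets that contain no cap of radius $4C_0\delta$. For non-convex sets we only place $b(S,\delta)$ between the lower bound of Theorem~\ref{thm:all} and the upper bound in \eqref{eq:convexb}, which does not use convexity.

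\subsection{Related work}

The earlier lower bounds that we know of, other than Theorem~\ref{thm:PV}, concern either random embeddings or particular sets. Those of \cite{DS,DMS} are for Gaussian hyperplanes or for embeddings drawn independently of the set. Bartl and Mendelson \cite{BM} studied the empirical Gaussian measure of the halfspaces indexed by a subset of the sphere. The quantity $\eps\log N(S;\eps)$ appears in their lower bound, and the related functional $\gamma_1$ in their upper bound. Theorem~\ref{thm:convex} shows that on convex sets this quantity also obstructs embeddings that are not random. For arbitrary hyperplanes, Bilyk and Lacey \cite{BL} used discrepancy theory to show that $m(\Sp,\delta)$ is $\delta^{-2+2/n}$, up to a logarithm and constants depending on $n$. Estimate \eqref{eq:sphere} covers the complementary range of large $n$. Yi, Caramanis and Price \cite{YCP} showed that some $N$-point sets require $c\delta^{-2}\log N/\log(1/\delta)$ bits, even for data-dependent embeddings.

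The upper bound in Theorem~\ref{thm:l1} is Schechtman's embedding \cite{Sch}, in the form given in \cite{PV}, applied to a net. Lower bounds for linear embeddings into $\ell_1^m$ are known for Euclidean spaces of fixed dimension \cite{BLM} and for worst-case subspaces of $L_1$ \cite{LWW,Li}. The sharp lower bounds for the Johnson--Lindenstrauss lemma \cite{LN} are also for specially constructed sets.

The closest predecessor of our method is Alon's theorem \cite{Alon}, which is Theorem~\ref{thm:inertia} with the rank in place of the number of positive eigenvalues. We borrow from it the comparison between powers of $\delta^{-2}$ and dimensions of spaces of polynomials. Milo \cite{Milo} recently extended the rank bound to perturbed triangular matrices. For positive eigenvalues, a bound of order $\delta^{-2}$, without the factor $\log N$, appears in \cite[Section 3.6]{Fil}. Diagonal rescaling and Schur products are also used in \cite{CZ}, to study the inertia bound for random graphs. Our test matrix is modelled on the de la Vall\'ee Poussin kernel of harmonic analysis, and the reweighting lemma that it needs is due to Cohen et al.\ \cite{Cohen}.

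\section{Projection argument}

From now on $C,c>0$ are absolute constants that may change from line to line, $C_0$ is a fixed and sufficiently large absolute constant, and $\delta<c$ is small in terms of $C_0$. We identify functions on a finite set $X$ with vectors in $\R^X$, and write $\langle Y,M\rangle=\sum_{x,y}Y(x,y)M(x,y)$ for matrices indexed by $X$.

Let us first explain why a rank bound is not enough. The normalized Gram matrix of a $\delta$-binary embedding has rank at most $m$ and is entrywise within $2\delta$ of $(\frac2\pi\arcsin\langle x,y\rangle)_{x,y}$. On a separated set, the high-order terms in the power series of the arcsine are close to a multiple of the identity. The low-order terms may have large rank, so subtracting them destroys the rank bound. They are positive semidefinite, however, so subtracting them does not increase the number of positive eigenvalues. We therefore look for a \emph{positive semidefinite} test matrix that annihilates a given subspace and has little mass off the diagonal.

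\begin{lemma}\label{lem:test}
Let $X$ be a finite set, let $F\subset\R^X$ be a subspace of dimension at most $k$, and let $0<\theta\leq1/4$. Suppose that
\begin{equation}\label{eq:large}
\log|X|\geq8(1+\theta^2k)\log(1/\theta).
\end{equation}
Then there are a symmetric matrix $Y$ indexed by $X$ and a probability measure $\mu$ on $X$ such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $0\leq f^TYf\leq\sum_x\mu(x)f(x)^2$ for all $f\in\R^X$;
\item $Yf=0$ if $f\in F$ or $f$ is constant;
\item $\tr Y\geq1/2$ and $\sum_{x\neq y}|Y(x,y)|\leq1/\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_r$ be the span of all pointwise products of at most $r$ elements of $F$, so that $V_0$ consists of the constants. Set $R=\lfloor4\theta^2k\rfloor+1$. Then
$$\dim V_R\leq\binom{k+R}{R}\leq\Big(e+\frac{e}{4\theta^2}\Big)^R\leq\theta^{-2R},$$
and \eqref{eq:large} gives $|X|>2\theta^{-2R}$. By Lemma~\ref{lem:weights} there is a nonzero $\omega:X\to[0,1]$ such that the spaces $U_r=\{\sqrt\omega\,v:v\in V_r\}$ satisfy
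\begin{equation}\label{eq:spread}
u(x)^2\leq\tfrac12\|u\|_2^2\qquad\text{for all }u\in U_R\text{ and }x\in X.
\end{equation}
Since $\dim U_0=1$ and $\dim U_R\leq\theta^{-2R}$, there is an $r<R$ with $\dim U_{r+1}\leq\theta^{-2}\dim U_r$. Let $P$ and $Q$ be the orthogonal projections of $\R^X$ onto $U_r$ and $U_{r+1}$, put $a=\dim U_r$, and define
$$Y(x,y)=\frac1a\,P(x,y)\,(I-Q)(x,y),\qquad\mu(x)=\frac1a\,P(x,x).$$
If $D_f$ is the diagonal matrix with diagonal $f$, then
$$f^TYf=\frac1a\tr\big(D_fPD_f(I-Q)\big)=\frac1a\|(I-Q)D_fP\|_{HS}^2.$$
The right hand side lies between $0$ and $\frac1a\|D_fP\|_{HS}^2=\sum_x\mu(x)f(x)^2$, which proves (i). If $f\in F$ or $f$ is constant, then $D_f$ maps $U_r$ into $U_{r+1}$, so $f^TYf=0$. As $Y$ is positive semidefinite, (ii) follows.

By \eqref{eq:spread}, $Q(x,x)=\max\{u(x)^2:u\in U_{r+1},\ \|u\|_2\leq1\}\leq1/2$. Hence
$\tr Y=\sum_x\mu(x)(1-Q(x,x))\geq1/2$. Finally, by the Cauchy--Schwarz inequality,
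$$\sum_{x\neq y}|Y(x,y)|\leq\frac{\|P\|_{HS}\|Q\|_{HS}}{a}=\sqrt{\frac{\dim U_{r+1}}{\dim U_r}}\leq\frac1\theta.\qedhere$$
\end{proof}

We will use (i) and (iii) in the following form. If the diagonal entries of $M$ are at least $1$ and its other entries are at most $\theta/4$ in absolute value, then
\begin{equation}\label{eq:quarter}
\langle Y,M\rangle\geq\tr Y-\frac\theta4\sum_{x\neq y}|Y(x,y)|\geq\frac14.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:inertia}]
Let $M$ be the matrix, let $F$ be the span of its eigenvectors with positive eigenvalue, and put $k=\dim F$ and $\theta=4\delta$. If \eqref{eq:large} held, then (i), (ii) and the spectral decomposition of $M$ would give $\langle Y,M\rangle\leq0$, contradicting \eqref{eq:quarter}. Therefore
$$\log N<8(1+16\delta^2k)\log(1/\delta)\leq\tfrac12\log N+128\,\delta^2k\log(1/\delta).\qedhere$$
\end{proof}

The next proposition is the source of all our lower bounds for embeddings. It allows the image to lie only \emph{near} a low-dimensional space, at a squared distance that may be much larger than $\delta$. This will be essential for Theorems~\ref{thm:convex} and~\ref{thm:l1}.

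\begin{proposition}\label{prop:key}
There is an absolute constant $C_1$ with the following property. Let $X$ be a finite $\eps$-separated subset of $(\Sp,d)$ or of $(\R^n,\|\cdot\|_2)$, and denote its metric by $\rho$. Let $\eps\geq C_1\delta$ and $\Lambda=\log(\eps/\delta)$. Suppose that $\Phi$ maps $X$ into a real Hilbert space, that $W$ is an affine subspace of dimension at most $k$, and that for all $x,y\in X$,
$$\big|\,\|\Phi(x)-\Phi(y)\|^2-\rho(x,y)\big|\leq\delta,\qquad\dist(\Phi(x),W)^2\leq\frac{\eps}{240\sqrt\Lambda}.$$
Then
$$\log|X|\leq C\Lambda+Ck\Lambda^2\,\frac{\delta^2}{\eps^2}.$$
\end{proposition}

\begin{proof}
By translating $\Phi$ we may assume that $W$ is linear. In the spherical case we may assume that $\eps\leq1$. For each $x$ there is at most one $y\in X$ with $d(-x,y)<\eps/2$. After discarding at most half of $X$, we can therefore also assume in that case that
\begin{equation}\label{eq:noanti}
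|\langle x,y\rangle|\leq\cos(\pi\eps/2)\leq e^{-\eps^2}\qquad\text{for distinct }x,y\in X.
\end{equation}

Set $\theta=240\sqrt\Lambda\,\delta/\eps$. If $C_1$ is large, then $\Lambda\geq1$ and $4e^{-\Lambda}\leq\theta\leq1/4$. It suffices to show that \eqref{eq:large} fails. Suppose that it holds, and apply Lemma~\ref{lem:test} to $F=\{x\mapsto\langle\Phi(x),v\rangle:v\in W\}$. We derive incompatible bounds on $-\langle Y,\rho\rangle$.

\emph{Upper bound.} Let $\Psi(x)$ be the component of $\Phi(x)$ orthogonal to $W$. By (ii), and by (i) applied to each coordinate of $\Psi$,
$$-\sum_{x,y}Y(x,y)\|\Phi(x)-\Phi(y)\|^2=2\sum_{x,y}Y(x,y)\langle\Psi(x),\Psi(y)\rangle\leq2\sum_x\mu(x)\|\Psi(x)\|^2\leq\frac{2\eps}{240\sqrt\Lambda}.$$
Replacing $\|\Phi(x)-\Phi(y)\|^2$ by $\rho(x,y)$ changes only the off-diagonal terms, so by (iii) it costs at most $\delta/\theta$. Thus
\begin{equation}\label{eq:upper}
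-\langle Y,\rho\rangle\leq\frac{\eps}{80\sqrt\Lambda}.
\end{equation}

\emph{Lower bound on the sphere.} Let $M_j(x,y)=\langle x,y\rangle^{2j+1}$. The series of the arcsine gives
$$d(x,y)=\frac12-\frac1\pi\sum_{j\geq0}a_jM_j(x,y),\qquad a_j=\frac{1}{(2j+1)4^j}\binom{2j}{j},$$
and $a_j\geq\frac16j^{-3/2}$ for $j\geq1$. Each $M_j$ is positive semidefinite, so $\langle Y,M_j\rangle\geq0$. Let $j_0=\lceil\Lambda/\eps^2\rceil\leq2\Lambda/\eps^2$. For $j\geq j_0$, the off-diagonal entries of $M_j$ are at most $e^{-\Lambda}\leq\theta/4$ in absolute value by \eqref{eq:noanti}, so $\langle Y,M_j\rangle\geq1/4$ by \eqref{eq:quarter}. Since $Y$ annihilates constants,
$$-\langle Y,\rho\rangle\geq\frac{1}{24\pi}\sum_{j\geq j_0}j^{-3/2}\geq\frac{1}{12\pi\sqrt{j_0}}\geq\frac{\eps}{60\sqrt\Lambda}.$$

\emph{Lower bound in $\R^n$.} Following Schoenberg \cite{Schoenberg}, write
$$\|x-y\|_2=\frac{1}{2\sqrt\pi}\int_0^\infty\big(1-K_s(x,y)\big)s^{-3/2}\,ds,\qquad K_s(x,y)=e^{-s\|x-y\|_2^2}.$$
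Each $K_s$ is positive semidefinite, and \eqref{eq:quarter} applies to $K_s$ when $s\geq\Lambda/\eps^2$. Hence
$$-\langle Y,\rho\rangle\geq\frac{1}{8\sqrt\pi}\int_{\Lambda/\eps^2}^\infty s^{-3/2}\,ds=\frac{\eps}{4\sqrt{\pi\Lambda}}.$$
In both cases this contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

Let $f:S\to\{-1,1\}^m$ be a $\delta$-binary embedding and put
\begin{equation}\label{eq:Phi}
\Phi(x)=\frac{f(x)}{2\sqrt m},\qquad\text{so that}\qquad\|\Phi(x)-\Phi(y)\|_2^2=d_H(f(x),f(y)).
\end{equation}
Proposition~\ref{prop:key} with $W=\R^m$ shows that, for every $\eps\geq\eps_0:=C_0\delta$,
\begin{equation}\label{eq:entropy}
\log N(S;\eps)\leq C\log(\eps/\delta)+Cm\,\frac{\delta^2}{\eps^2}\log^2(\eps/\delta).
\end{equation}
If $X\subset S$ is $\eps_0$-separated, then $N(X;u)\leq N(S;\max\{u,\eps_0\})$. Dudley's inequality \cite[Theorem 8.1.3]{Ver} and \eqref{eq:entropy} give
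\begin{equation}\label{eq:dudley}
w(X)\leq C\int_0^1\sqrt{\log N(S;\max\{u,\eps_0\})}\,du\leq C\sqrt{\log(1/\delta)}+C\delta\sqrt m\,\log^2(1/\delta).
\end{equation}
Take the supremum over $X$. By assumption, the first term on the right is at most $\frac12w_{\eps_0}(S)$, and the theorem follows. The lower bound in \eqref{eq:sphere} follows in the same way from \eqref{eq:entropy} with $\eps=1/8$, because $N(\Sp;1/8)\geq2^n$ by \eqref{eq:cap} below. \qed

\begin{remark}\label{rem:hyp}
A cap of radius $\delta/2$ needs only one hyperplane, while its width is unbounded as $n\to\infty$. So $w_{C_0\delta}(S)$ cannot be replaced by $w_*(S)$. Next, let $n\in[1/\delta,2/\delta]$ be a power of two and let $S$ be the standard basis of $\R^n$. A Hadamard matrix tessellates $S$ without error, so $m(S,\delta)\leq2/\delta$, although $w_{C_0\delta}(S)^2\sim\log(1/\delta)$. The assumption of Theorem~\ref{thm:all} is therefore optimal up to the constant.
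\end{remark}

\subsection{A necessary condition for convex sets}

To prove Theorem~\ref{thm:convex} we must gain a factor $1/\eps$ over \eqref{eq:entropy}. We work locally. Let $L(S;\eps)$ be the largest value of $\log|X|$ over all $\eps$-separated $X\subset S$ of diameter at most $4\eps$. Covering an $\eps$-separated set by the balls of radius $2\eps$ around a maximal $2\eps$-separated subset shows that $\log N(S;\eps)\leq L(S;\eps)+\log N(S;2\eps)$. Hence, if $S$ has diameter at most $1$,
\begin{equation}\label{eq:localglobal}
\log N(S;\eps)\leq\sum_{k\geq0\,:\,2^k\eps\leq1}L(S;2^k\eps).
\end{equation}

Two points of a set of diameter $4\eps$ are separated by only $O(\eps m)$ coordinates of the embedding, but these coordinates depend on the pair. We show that, after the set is shrunk by averaging, one fixed group of roughly $\eps m$ coordinates accounts for most of the distances.

\begin{proposition}\label{prop:convex}
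Let $S\subset\Sp$ be convex and let $f:S\to\{-1,1\}^m$ be a $\delta$-binary embedding. Then, for $\eps\geq C_0\delta$ and $\Lambda=\log(\eps/\delta)$,
$$L(S;\eps)\leq C\Lambda+Cm\Lambda^5\,\frac{\delta^2}{\eps}.$$
\end{proposition}

\begin{proof}
For $\eps>1/100$ this follows from \eqref{eq:entropy}. Assume that $\eps\leq1/100$, and let $X\subset S$ be $\eps$-separated with diameter at most $4\eps$. Put $j=\lceil C_2\Lambda\rceil$, where $C_2$ is a large absolute constant. For $x_1,\dots,x_l\in X$ define
$$z(x_1,\dots,x_l)=\frac{x_1+\dots+x_l}{\|x_1+\dots+x_l\|_2}.$$
All inner products in $X$ are at least $\cos(4\pi\eps)\geq1/2$. Hence the denominator lies in $[l/2,l]$, and
\begin{equation}\label{eq:zclose}
d\big(z(x_1,\dots,x_l),x\big)\leq4\eps\qquad\text{for all }x\in X.
\end{equation}
Moreover, $z(x_1,\dots,x_l)$ lies on the shortest arc from $z(x_1,\dots,x_{l-1})$ to $x_l$. By induction it belongs to $S$.

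\emph{Step 1: most coordinates respect averages.} Let $u,v\in S$ and let $z\in S$ lie on a shortest arc between them, so that $d(u,z)+d(z,v)=d(u,v)$. The number of $i$ with $f_i(u)=f_i(v)\neq f_i(z)$ is
$$\frac m2\Big(d_H(f(u),f(z))+d_H(f(z),f(v))-d_H(f(u),f(v))\Big)\leq\frac32\,\delta m.$$
Applying this to the $j-1$ successive arcs, we obtain for all $x_1,\dots,x_j\in X$
\begin{equation}\label{eq:between}
\big|\{i:f_i(x_1)=\dots=f_i(x_j)\neq f_i(z(x_1,\dots,x_j))\}\big|\leq\tfrac32(j-1)\delta m.
\end{equation}

\emph{Step 2: choosing the coordinates.} Let $x_1,\dots,x_j,x_1',\dots,x_j'$ be independent and uniform on $X$, and set $z=z(x_1,\dots,x_j)$ and $z'=z(x_1',\dots,x_j')$. We have
$$d(z,z')\leq\frac12\|z-z'\|_2\leq\frac2j\Big\|\sum_{l=1}^j(x_l-x_l')\Big\|_2.$$
The summands are independent, centered and of norm at most $4\pi\eps$. Therefore
\begin{equation}\label{eq:zz}
\E\,d_H(f(z),f(z'))\leq\frac{26\eps}{\sqrt j}+\delta.
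\end{equation}
For $1\leq l\leq j$, let
$$R_l=\{i:f_i(z)\neq f_i(z'),\ f_i(x_l)\neq f_i(z'),\ \text{and }f_i(x_{l'})=f_i(z')\text{ for all }l'\neq l\}.$$
These sets are disjoint and contained in $\{i:f_i(z)\neq f_i(z')\}$. Since $z$ is symmetric in $x_1,\dots,x_j$, they have the same expected size. By \eqref{eq:zz}, $\E|R_1|\leq(26\eps j^{-3/2}+\delta/j)m$. Now define
$$I=\{i:f_i(x_l)\neq f_i(z')\text{ for some }2\leq l\leq j\},\qquad J=\{i\notin I:f_i(z)\neq f_i(z')\}.$$
The set $I$ does not depend on $x_1$, and \eqref{eq:zclose} gives $|I|\leq5j\eps m$. An index $i\in J$ belongs to $R_1$ if $f_i(x_1)\neq f_i(z')$, and is counted in \eqref{eq:between} otherwise. Hence
$$\E|J|\leq\alpha m,\qquad\text{where }\alpha=26\eps j^{-3/2}+2j\delta.$$
Fix $x_2,\dots,x_j$ and $z'$ so that the expectation of $|J|$ over $x_1$ is at most $\alpha m$. By Markov's inequality there is a set $X'\subset X$ with $|X'|\geq|X|/2$ such that $|J|\leq2\alpha m$ whenever $x_1\in X'$.

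\emph{Step 3: the averages are separated.} Let $s=x_2+\dots+x_j$ and write $\hat x=z(x,x_2,\dots,x_j)$. Take distinct $x,y\in X$. Since $x-y$ is orthogonal to $x+y$, \eqref{eq:zclose} gives
$$|\langle x-y,\hat y\rangle|=\Big|\Big\langle x-y,\ \hat y-\frac{x+y}{2}\Big\rangle\Big|\leq4\pi\eps\|x-y\|_2\leq0.13\,\|x-y\|_2.$$
As $y+s$ is a multiple of $\hat y$, it follows that
$$\sin\big(\pi d(\hat x,\hat y)\big)=\frac{\dist(x+s,\R\hat y)}{\|x+s\|_2}=\frac{\dist(x-y,\R\hat y)}{\|x+s\|_2}\geq\frac{0.99\cdot2\eps}{j}.$$
Thus $Z=\{\hat x:x\in X'\}\subset S$ has $|X'|$ points and is $\eps'$-separated, where $\eps'=\eps/(2j)$.

\emph{Step 4: conclusion.} Let $\Phi$ be as in \eqref{eq:Phi}, and let $W$ be the affine space of vectors that agree with $\Phi(z')$ outside $I$. Then $\dim W\leq5j\eps m$, and Step 2 shows that $\dist(\Phi(\hat x),W)^2\leq2\alpha$ for all $\hat x\in Z$. We have
$$\frac{2\alpha}{\eps'}=\frac{104}{\sqrt j}+8j^2e^{-\Lambda}\leq\frac{1}{240\sqrt\Lambda}\qquad\text{and}\qquad\frac{\eps'}{\delta}=\frac{e^{\Lambda}}{2j}\geq C_1,$$
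if first $C_2$ and then $C_0$ are chosen large enough. Since $\log(\eps'/\delta)\leq\Lambda$, Proposition~\ref{prop:key} applies to $Z$ at scale $\eps'$ and yields
$$\log\frac{|X|}{2}\leq C\Lambda+C\,(5j\eps m)\,\Lambda^2\,\frac{4j^2\delta^2}{\eps^2}\leq C\Lambda+Cm\Lambda^5\,\frac{\delta^2}{\eps}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}

Put $\eps_0=C_0\delta$ and $m=b(S,\delta)$. By Proposition~\ref{prop:convex} and \eqref{eq:localglobal}, for $\eps_0\leq\eps\leq1$,
$$\eps\log N(S;\eps)\leq C\eps\log(2/\eps)\log(1/\delta)+Cm\delta^2\log^5(1/\delta).$$
Thus $H_{\eps_0}(S)\leq C\log(1/\delta)+Cm\delta^2\log^5(1/\delta)$. By assumption the first term is at most $\frac12H_{\eps_0}(S)$, which proves the lower bound in \eqref{eq:convexb}.

For the upper bound, take a maximal $\delta/3$-separated set $X\subset S$. Send each point of $S$ to a nearest point of $X$, and then apply the $\delta/3$-uniform tessellation of $X$ provided by Lemma~\ref{lem:chain}. The total error is at most $\delta$.

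Now suppose that $S$ contains a cap of radius $4\eps_0$. The measure of a cap of radius $r$ is proportional to $\int_0^{\pi r}\sin^{n-2}t\,dt$, and $\sin4t\geq2\sin t$ for $0\leq t\leq\pi/8$. Comparing measures, we find that for $r\leq1/8$,
\begin{equation}\label{eq:cap}
N(\text{a cap of radius }4r;\,r)\geq2^n.
\end{equation}
In particular, $H_{\eps_0}(S)\geq\eps_0n\log2$. On the other hand, comparing Euclidean volumes gives $N(S;u)\leq N(S;\eps_0)(1+\pi\eps_0/u)^n$ for $u<\eps_0$. Hence
$$H(S)\leq H_{\eps_0}(S)+\pi\eps_0n\leq6H_{\eps_0}(S),$$
and the lower bound in \eqref{eq:convexm} follows from \eqref{eq:convexb}.

Finally, let $G\in\R^{m\times n}$ be standard Gaussian with $m\geq C\log^2(1/\delta)\delta^{-2}H(S)$. Since $H(S)\geq\eps_0n\log2$, we also have $m\geq Cn\delta^{-1}\log(1/\delta)$. Put $\delta'=\delta/9$ and let $X\subset S$ be a maximal $\delta'$-separated set. By Lemma~\ref{lem:chain}, $G$ induces a $\delta'$-uniform tessellation of $X$ with probability at least $0.995$.

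To pass from $X$ to $S$ we use the Vapnik--Chervonenkis inequality for relative deviations \cite[Theorem 5.1]{BBL}, in the following form. Suppose that a class of sets picks out at most $\Pi$ subsets of any $2m$ points. Then, with probability at least $1-\eta$, the empirical measure of $m$ independent samples satisfies $\mathbb P_m(B)\leq2\mathbb P(B)+4m^{-1}\log(4\Pi/\eta)$ for every $B$ in the class. The set $\{g:\sign\langle g,x\rangle\neq\sign\langle g,y\rangle\}$ has Gaussian measure $d(x,y)$, and for the class of all such sets Sauer's lemma gives $\Pi\leq(2em/n)^{2n}$. So, with probability at least $0.995$,
$$d_H(\sign(Gx),\sign(Gy))\leq2d(x,y)+\delta'\qquad\text{for all }x,y\in\Sp.$$
On both events, replacing two points of $S$ by nearest points of $X$ changes their Hamming distance by at most $6\delta'$ and their geodesic distance by at most $2\delta'$. The total error is at most $9\delta'=\delta$. \qed

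\begin{remark}\label{rem:simplex}
Without convexity, well-chosen hyperplanes can do much better than $\delta^{-2}H(S)$. Let $q=\lceil\delta^{-1/2}\rceil$ and $\eps=2(q-1)/q^2$, and for large $N$ let
$$S=\{\cos\phi\,e_0+\sin\phi\,e_i:1\leq i\leq N\},\qquad\text{where }\cos^2\phi=\cos(\pi\eps).$$
All distances in $S$ equal $\eps\sim\sqrt\delta$. Hence $H_{C_0\delta}(S)\sim\sqrt\delta\log N$ and $w_{C_0\delta}(S)^2\sim\delta\log N$. Assign to the points independent uniform words of length $k=\lceil C\delta^{-1/2}\log N\rceil$ over $q$ letters, and encode each letter by a block of $q$ signs with a single $-1$. Two words agree in a binomial number $B$ of places, with mean $k/q$, and their encodings are at distance $2(k-B)/(qk)$, which has mean $\eps$. By Bernstein's inequality, with positive probability all errors are at most
$$\frac{C'}{qk}\Big(\sqrt{k\log N/q}+\log N\Big)\leq\delta,$$
where $C'$ is absolute and $C$ is large. As $S$ is linearly independent, every sign pattern on $S$ comes from a hyperplane. Therefore $m(S,\delta)\leq qk\sim\delta^{-1}\log N$. This matches Theorem~\ref{thm:all} up to logarithmic factors, and is smaller than $\delta^{-2}H_{C_0\delta}(S)$ by a factor of order $\delta^{-1/2}$.
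\end{remark}

\subsection{Proof of Theorem~\ref{thm:l1}}

Let $f:T\to\R^m$ satisfy \eqref{eq:l1def}. We claim that, for $\eps\geq C_0\delta$ and $\Lambda=\log(\eps/\delta)$,
\begin{equation}\label{eq:l1local}
L(T;\eps)\leq C\Lambda+Cm\Lambda^{7/2}\,\frac{\delta^2}{\eps^2}.
\end{equation}
Let $X\subset T$ be $\eps$-separated with diameter at most $4\eps$. To prove the claim we rescale so that $\eps=1$ and $\delta=e^{-\Lambda}$, and translate $f$ so that it vanishes at a point of $X$. Then $\|f(x)\|_1\leq5$ on $X$.

We first remove the large coordinates. Put $h=\delta^{-2}/m$ and write $f(x)=h\nu(x)+r(x)$, where $\nu(x)\in\mathbb Z^m$ is obtained by rounding each coordinate of $f(x)/h$ towards zero. Then
$$\|r(x)\|_\infty\leq h,\qquad\|r(x)\|_1\leq5,\qquad\|\nu(x)\|_1\leq5\delta^2m.$$
The number of possible values of $\nu(x)$ is at most
$$\sum_{\nu\in\mathbb Z^m}\delta^{2(\|\nu\|_1-5\delta^2m)}=e^{10\Lambda\delta^2m}\Big(\frac{1+\delta^2}{1-\delta^2}\Big)^m\leq e^{13\Lambda\delta^2m}.$$
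So $\nu$ is constant on some $X'\subset X$ with $\log|X'|\geq\log|X|-13\Lambda\delta^2m$. On $X'$ the map $r$ satisfies \eqref{eq:l1def}.

Next, define $\Phi:X'\to L_2([-h,h])^m$ by $\Phi(x)=(1_{[-h,r_i(x)]})_{i=1}^m$, so that
$$\|\Phi(x)-\Phi(y)\|^2=\|r(x)-r(y)\|_1.$$
Let $\beta=1/(1440\sqrt\Lambda)$. Let $\Gamma$ consist of $0$ and those numbers $\pm\frac\beta m(1+\beta)^l$, $l=0,1,\dots$, that lie in $[-h,h]$. Then
$$|\Gamma|\leq3+\frac{2\log(\delta^{-2}/\beta)}{\log(1+\beta)}\leq C\Lambda^{3/2}.$$
Let $W$ be the space of $m$-tuples of functions in the span of $\{1_{[-h,\gamma]}:\gamma\in\Gamma\}$, so that $\dim W\leq Cm\Lambda^{3/2}$. Rounding $r_i(x)$ towards zero to a point of $\Gamma$ moves it by at most $\beta/m+\beta|r_i(x)|$. Hence
$$\dist(\Phi(x),W)^2\leq6\beta=\frac{1}{240\sqrt\Lambda}.$$
Proposition~\ref{prop:key} gives $\log|X'|\leq C\Lambda+Cm\Lambda^{7/2}\delta^2$, which proves \eqref{eq:l1local}.

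We return to the original scale. By \eqref{eq:localglobal} and \eqref{eq:l1local}, for $C_0\delta\leq\eps\leq1$,
$$\log N(T;\eps)\leq C\log(2/\eps)\log(1/\delta)+Cm\,\frac{\delta^2}{\eps^2}\log^{7/2}(1/\delta).$$
As in \eqref{eq:dudley}, Dudley's inequality yields
$$w_{C_0\delta}(T)\leq C\sqrt{\log(1/\delta)}+C\delta\sqrt m\,\log^{11/4}(1/\delta),$$
and the lower bound follows.

For the upper bound, let $X\subset T$ be a maximal $\delta/3$-separated set and let $G\in\R^{m\times n}$ be standard Gaussian. By \cite[Lemma 2.1]{PV},
$$\E\sup_{v\in X-X}\Big|\frac1m\|Gv\|_1-\sqrt{\frac2\pi}\,\|v\|_2\Big|\leq\frac{4w_*(X-X)}{\sqrt m}=\frac{8w(X)}{\sqrt m}.$$
If $m\geq C\delta^{-2}w_{\delta/3}(T)^2$, then some realization of $\sqrt{\pi/2}\,m^{-1}G$ has error at most $\delta/3$ on $X$. Composing it with a nearest point map $T\to X$ gives \eqref{eq:l1def}. \qed

\appendix

\section{Two auxiliary lemmas}

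The first lemma is a form of the reweighting lemma for leverage scores in \cite{Cohen}. We include a short proof.

\begin{lemma}\label{lem:weights}
Let $X$ be a finite set and let $V\subset\R^X$ be a subspace with $2\dim V<|X|$. Then there is a nonzero function $\omega:X\to[0,1]$ such that
$$\omega(x)v(x)^2\leq\frac12\sum_{y\in X}\omega(y)v(y)^2\qquad\text{for all }v\in V\text{ and }x\in X.$$
\end{lemma}

\begin{proof}
Let $D=\dim V$ and choose vectors $\varphi_x\in\R^D$ such that $V=\{x\mapsto\langle\varphi_x,a\rangle:a\in\R^D\}$. For $\lambda>0$ and $t\in(-\infty,0]^X$, put
$$\Sigma(t)=\lambda I+\sum_xe^{t_x}\varphi_x\varphi_x^T,\qquad\psi(t)=\log\det\Sigma(t)-\frac12\sum_xt_x.$$
Since $\psi(t)\geq D\log\lambda+\frac12\|t\|_1$, the function $\psi$ attains its minimum at some $t$. Its partial derivatives there are $\sigma_x-\frac12$, where $\sigma_x=e^{t_x}\varphi_x^T\Sigma(t)^{-1}\varphi_x$. Hence $\sigma_x\leq1/2$ for all $x$, with equality if $t_x<0$. As $\sum_x\sigma_x\leq D<|X|/2$, some $t_x$ equals $0$. Set $\omega_\lambda(x)=e^{t_x}$, so that $\max_x\omega_\lambda(x)=1$. By the Cauchy--Schwarz inequality, for all $a\in\R^D$,
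$$\omega_\lambda(x)\langle\varphi_x,a\rangle^2\leq\sigma_x\,a^T\Sigma(t)a\leq\frac12\Big(\lambda\|a\|_2^2+\sum_y\omega_\lambda(y)\langle\varphi_y,a\rangle^2\Big).$$
Any limit point of $\omega_\lambda$ as $\lambda\to0$ has the required property.
\end{proof}

The second lemma is a routine chaining estimate, of the kind used in \cite{OR,BM}.

\begin{lemma}\label{lem:chain}
Let $0<\delta<1/2$ and let $X\subset\Sp$ be $\delta$-separated. If $G\in\R^{m\times n}$ is standard Gaussian and
$$m\geq C\delta^{-2}\log^2(1/\delta)\,(1+H_\delta(X)),$$
then $G$ induces a $\delta$-uniform tessellation of $X$ with probability at least $0.995$.
\end{lemma}

\begin{proof}
Write $H=H_\delta(X)$ and $\eps_k=2^k\delta$, and let $K$ be the least integer with $\eps_K>1$. Let $X_k$ be a maximal $\eps_k$-separated subset of $X$. Then $X_0=X$, $|X_K|=1$ and $\log|X_k|\leq H/\eps_k$. Let $p_k:X\to X_k$ be a nearest point map.

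The function $\xi_{x,y}(g)=1\{\sign\langle g,x\rangle\neq\sign\langle g,y\rangle\}$ has Gaussian mean $d(x,y)$. For $k<K$ and $x,y\in X_k$, the increment $\xi_{x,y}-\xi_{p_{k+1}(x),p_{k+1}(y)}$ is bounded by $1$ in absolute value and is nonzero with probability at most $4\eps_k$. There are at most $e^{2H/\eps_k}$ increments at level $k$. Put $u_k=2H/\eps_k+\log(400K)$. By Bernstein's inequality and a union bound, with probability at least $0.995$, for every $k<K$ the average of each increment at level $k$ over the rows of $G$ is within $C(\sqrt{\eps_ku_k/m}+u_k/m)$ of its mean.

For $x,y\in X$, the function $\xi_{x,y}$ is a sum of one increment from each level, because $\xi_{z,z}=0$. The error of the tessellation is therefore at most
$$C\sum_{k<K}\Big(\sqrt{\frac{\eps_ku_k}{m}}+\frac{u_k}{m}\Big)\leq CK\sqrt{\frac{1+H}{m}}+C\,\frac{H/\delta+K\log(400K)}{m}.$$
Since $K\leq C\log(1/\delta)$, this is at most $\delta$ under the assumption on $m$.
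\end{proof}

\end{document}
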